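# Contracting H-free graphs: a dichotomy for every girth of the target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kern and Paulusma determined the graphs $H$ for which contracting an $H$-free graph to a longest path takes polynomial time. We strengthen both sides of their dichotomy. Their tractable classes are tractable for every fixed target of girth at least five, in particular for every tree. In all other classes one of the two targets $P_4,P_6$ is already NP-complete. We also prove the dichotomies for triangle-free targets and for arbitrary targets. As a consequence we classify Longest Cycle Contractibility on $H$-free graphs, which was open.

## 1. Introduction

For a fixed graph $F$, the problem **$F$-Contractibility** asks whether an input graph $G$ can be turned into $F$ by edge contractions. In **Longest Path Contractibility** and **Longest Cycle Contractibility** the target is $P_k$ or $C_k$, and $k$ is part of the input.

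A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. We write $+$ for disjoint union. A *linear forest* is a disjoint union of paths. Forests have infinite girth. Put

$$
\begin{aligned}
\mathcal L_3&=\{P_4,\ 2P_2\},\\
\mathcal L_4&=\{P_5,\ P_2+P_3\}\cup\{sP_1+P_4: s\ge0\},\\
\mathcal L_5&=\{P_1+P_5,\ P_1+P_2+P_3,\ P_2+P_4\}\cup\{sP_1+P_4:s\ge0\}.
\end{aligned}
$$

Write $H\le\mathcal L$ if $H$ is an induced subgraph of a member of $\mathcal L$.

### Previous results

Brouwer and Veldman [3] proved that $P_4$- and $C_4$-Contractibility are NP-complete. For $H$-free graphs, the strongest classification known to us is the following.

**Theorem (Kern and Paulusma [10]).** *Longest Path Contractibility on $H$-free graphs is polynomial-time solvable if $H\le\mathcal L_5$, and NP-complete otherwise.*

When $H$ contains a cycle, their reduction uses a target path whose length grows with the girth of $H$.

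For fixed paths, $P_k$-Contractibility is NP-complete on line graphs for $k\ge7$, and the cases $k=5,6$ were left open [6]. The results of [8] classify $P_k$-Contractibility on $P_\ell$-free graphs except for $(k,\ell)=(5,6)$; see [5].

For cycles, NP-completeness was known on claw-free graphs [6], bipartite graphs [5, 13] and $(P_2+P_4)$-free graphs [10]. The classification for $H$-free graphs was posed as an open problem in [10] and again in [12].

Every fixed target is tractable on chordal graphs [2], and every fixed triangle-free target is tractable on AT-free graphs [7].

### New results

**Theorem 1.** *Let $H$ be a graph, and restrict the input to $H$-free graphs.*

* **(a)** *If $H\le\mathcal L_5$, then $F$-Contractibility is polynomial-time solvable for every $F$ of girth at least five. Otherwise $P_4$-Contractibility or $P_6$-Contractibility is NP-complete.*
* **(b)** *If $H\le\mathcal L_4$, then $F$-Contractibility is polynomial-time solvable for every triangle-free $F$. Otherwise $C_k$-Contractibility is NP-complete for some $k\ge4$.*
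* **(c)** *If $H\le\mathcal L_3$, then $F$-Contractibility is polynomial-time solvable for every $F$. Otherwise it is NP-complete for some $F$.*

The hard targets in (a) are paths, so Theorem 1 gives the dichotomy for targets of girth at least $g$, for every $g$.

If $H$ is a linear forest, then $H$-free graphs contract only to paths and cycles of bounded length. Hence (a) contains the theorem of Kern and Paulusma. A connected graph contracts to $C_3$ exactly when it has a cycle, so (b) solves their open problem.

**Corollary 2.** *Longest Cycle Contractibility on $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of $P_5$, $P_2+P_3$ or some $sP_1+P_4$. Otherwise it is NP-complete.*

We also settle two of the open cases for fixed paths.

**Theorem 3.**

* **(i)** *For every $k\ge6$, $P_k$-Contractibility is NP-complete on line graphs, and on $H$-free graphs for every $H$ that is not a linear forest.*
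* **(ii)** *For every $k\ge5$, $P_k$-Contractibility is NP-complete on $P_{k+1}$-free graphs.*

We do not classify every individual pair $(F,H)$. In particular, we leave $P_5$-Contractibility on claw-free graphs open.

Our proofs do not use the algorithms of [10]. Besides textbook facts, we use four published results:

* Every connected $P_5$-free graph has a dominating clique or a dominating $P_3$ [1].
* Properties expressible in monadic second-order logic over vertex sets can be decided in polynomial time on $P_4$-free graphs [4].
* $C_6$-Contractibility is NP-complete on claw-free graphs [6].
* Deciding whether a partial 3-colouring of a bipartite graph extends to a proper 3-colouring is NP-complete [11].

## 2. Tools

For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $N[S]=S\cup N(S)$. Two disjoint sets *touch* if an edge joins them, and are *anticomplete* otherwise.

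An *$F$-witness* is a partition of $V(G)$ into nonempty connected *bags* $W_x$, $x\in V(F)$, such that $W_x$ touches $W_y$ exactly when $xy\in E(F)$. The graph $G$ contracts to $F$ if and only if it has an $F$-witness. By trying all bijections between components, we may assume that $F$ and $G$ are connected. We also assume $|V(F)|\ge3$, since smaller targets are trivial.

In Sections 2–4, $G$ is $H$-free for a fixed linear forest $H$, and hence $P_t$-free for a fixed $t$. Contraction preserves $H$-freeness for every linear forest $H$ [10]. Indeed, in an induced linear forest of $G/e$, the new vertex can be replaced by one or both ends of $e$. We may therefore treat disjoint connected sets as single vertices when exhibiting a forbidden linear forest.

*Bounded* means bounded in terms of $F$ and $H$. To *guess* an object is to try all members of a polynomial-time computable list that contains it. Bounded sets can always be guessed. Our algorithms accept only after verifying a witness, so we need only show that they succeed when the guesses are correct.

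Shortest paths in a connected set $W$ are induced. So every bounded subset of $W$ lies in a bounded connected subset of $W$. In particular every witness has a *skeleton*: bounded connected sets $S_x\subseteq W_x$ such that $S_x$ touches $S_y$ whenever $xy\in E(F)$.

**Lemma 4** (see [8] for paths). *If $G$ has an $F$-witness, it has one in which the bag of every leaf of $F$ is a singleton.*

*Proof.* Let $y$ be a leaf with neighbour $x$. Take a spanning tree of $G[W_x\cup W_y]$ with $W_x$ contracted, and let $u\in W_y$ be a leaf of this tree. Move $W_y\setminus\{u\}$ into $W_x$. Since $x$ is not a leaf, we can do this for every $y$. ∎

**Lemma 5.** *Let $F$ be triangle-free. To find an $F$-witness in polynomial time, it suffices to guess a connected dominating set $D_x$ of each bag $W_x$ of some witness.*

*Proof.* Add a skeleton to the sets $D_x$. Give each $z\in D_x$ the list $\{x\}$. For every other vertex $z$, put $A(z)=\{x:z\in N(D_x)\}$ and give $z$ the list
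$$\{x\in A(z): A(z)\subseteq N_F[x]\}.$$
We seek a choice of labels from the lists such that adjacent vertices receive equal or adjacent labels. The witness is such a choice. Conversely, every such choice is a witness, because the sets $D_x$ ensure connectivity and the required adjacencies.

Each list is a clique of $F$, so it has at most two elements. The problem is therefore an instance of 2-SAT. ∎

**Lemma 6** (as in [9]). *A connected $(sP_1+P_4)$-free graph has a dominating set of at most $s+4$ vertices.*

*Proof.* A connected $P_4$-free graph with at least two vertices is a join of two graphs, so it has a dominating edge. Otherwise take an induced $P_4$ together with a maximal independent set among the vertices anticomplete to it. ∎

Let $Z$ be an independent set with $|Z|\ge2$. A *connector* of $Z$ is a minimal connected induced subgraph $J$ containing $Z$. A vertex of $Z$ is *pendant* if it has degree one in $J$. Its neighbour in $J$ is its *support*.

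**Lemma 7.** *Let $J$ be a $P_t$-free connector of $Z$ with $m$ supports. Then $m\ge1$ and $|V(J)\setminus Z|\le tm$. If $J$ is $(P_2+P_4)$-free, then at most four vertices of $J-Z$ are not supports.*

*Proof.* The set $V(J)\setminus Z$ is nonempty, and by minimality each $r$ in it is a cut vertex. Each component of $J-r$ contains the non-cut vertices of some end-block of $J$. These form a connected subset of $Z$, that is, a single pendant vertex. Thus $m\ge1$.

Suppose $r$ is not a support. Then each component of $J-r$ contains a pendant vertex together with its support. So $r$ belongs to every connected set of $J$ containing all supports, and there is such a set of size at most $tm$.

Now let $J$ be $(P_2+P_4)$-free, with $r$ still not a support. Every component $K$ of $J-r$ contains an edge, so every such $K$ is $P_4$-free. A support in $K$ is then adjacent to all other vertices of $K$, since otherwise its pendant neighbour starts an induced $P_4$. Hence $K$ contains only one support, and $r$ separates every two supports. All such $r$ are therefore interior to one fixed shortest path between two supports. This path has at most six vertices. ∎

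The next lemma extends an argument for $P_5$-free graphs from [8, 10].

**Lemma 8.** *Let $W$ be connected, and let $S,S'$ be connected sets, possibly equal, that are disjoint from $W$. Suppose $G[W\cup S]$ and $G[W\cup S']$ are $P_5$-free. Put $Z=W\cap N(S)\cap N(S')$. Then $Z\cup R$ is connected for some bounded $R\subseteq W$.*

*Proof.* We may assume that $G[Z]$ has at least two components. Contract each of them, and take a connector of the resulting independent set inside $W$. Every support is anticomplete to $S$ or to $S'$.

Suppose there are three supports $r_1,r_2,r_3$, with pendant neighbours $z_1,z_2,z_3$. We may assume that $r_1,r_2$ are anticomplete to $S$. If $r_1r_2\notin E(G)$, then $r_1z_1Sz_2r_2$ is an induced $P_5$. Otherwise $r_2r_1z_1Sz_3$ is one. So there are at most two supports, and Lemma 7 applies. ∎

**Lemma 9.** *Let $F^\circ$ be a nonempty connected induced subgraph of $F$ containing all cycles of $F$. Suppose that, in every witness, $G[W_x\cup W_y]$ is $P_5$-free for every edge $xy$ of $F-F^\circ$. If a witness exists, then for some witness we can guess all bags $W_x$ with $x\notin F^\circ$.*

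*Proof.* Each $x\notin F^\circ$ has a unique *parent* $p$, its neighbour towards $F^\circ$. Guess the leaf bags using Lemma 4. Treat the other vertices outside $F^\circ$ with children before parents.

When treating $x$, let $U$ be the union of the known bags of its proper descendants, and put $Z=N(U)\subseteq W_x$. Apply Lemma 8 with $W=W_x$ and $S=S'=W_y$ for each child $y$, and join the resulting sets by shortest paths. This gives a bounded $R\subseteq W_x$ with $Z\cup R$ connected.

Move into $W_p$ every component of $G[W_x\setminus(Z\cup R)]$ that touches $W_p$. The moved vertices have neighbours only in $W_x\cup W_p$, so we still have a witness. The new $W_x$ consists of $Z\cup R$ and all components of $G-(U\cup Z\cup R)$ except the one containing $W_p$. It is therefore determined by $R$ and one vertex of $W_p$, which we guess. ∎

## 3. Two large bags

This section treats the case where all but two bags are singletons. Like [10], we end with a matching problem. The new observation is that a pendant vertex of one connector releases all its neighbours but one to the other connector.

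**Lemma 10.** *Let $V(G')$ be partitioned into $Y_1,Y_2,C$, and let $\emptyset\ne Z_i\subseteq Y_i$. Suppose $C$ is independent and both graphs $G'[Y_i\cup C]$ are $(P_2+P_4)$-free. In polynomial time we can find, if they exist, disjoint $C_1,C_2\subseteq C$ such that each $Z_i$ lies in one component of $G'[Y_i\cup C_i]$.*

*Proof.* Fix $i$. In $G'[Y_i\cup C]$ contract every component of $G'[Y_i]$. This gives a $(P_2+P_4)$-free bipartite graph $B$ with sides $X$ and $C$. Call a vertex of $X$ a *terminal* if it contains a vertex of $Z_i$. If there is only one terminal, side $i$ needs nothing from $C$.

Otherwise a solution contains a connector $J$ of the terminals in $B[X\cup C_i]$. Guess a pendant vertex $z$ of $J$ and its support $r\in C_i$. The graph $B'=B-N[\{z,r\}]$ is $P_4$-free, so each of its components is complete bipartite or a single vertex. For each component $K$ of $B'$ containing a terminal, put
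$$A_K=\{q\in V(K)\cap C: q\text{ has a neighbour in }N(r)\}.$$

Since $z$ is pendant, $V(J)\subseteq N[r]\cup V(B')$. A path in $J$ from a terminal of $K$ to $r$ must therefore leave $K$ at a vertex of $A_K$. So $C_i$ meets each of the disjoint sets $\{r\}$ and $A_K$.

Conversely, $r$ and one vertex from each $A_K$ connect all terminals. Indeed, a terminal is either adjacent to $r$, or lies in some $K$ and is adjacent to all of $A_K$.

It remains to find a system of distinct representatives for these sets, for $i=1,2$ together. This is a bipartite matching problem. ∎

A *double star* is a tree with exactly two non-leaves.

**Proposition 11.** *Let $F$ be triangle-free, and let $xy$ be an edge between two non-leaves. In each of the following cases we can decide in polynomial time whether $G$ has a witness in which all bags other than $W_x,W_y$ are singletons:*

1. *$G$ is $(P_2+P_3)$-free;*
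2. *$F$ is a double star and $G$ is $(P_1+P_2+P_3)$-free;*
3. *$F$ is a double star and $G$ is $(P_2+P_4)$-free.*

*Proof.* Guess the singleton bags and let $U$ be their union. Let $U_1,U_2\subseteq U$ represent the neighbours of $x$ and of $y$, respectively. These sets are disjoint and nonempty. Put $G'=G-U$ and $Z_i=N(U_i)\setminus U$. Check the following necessary conditions:

* $G[U]$ has the correct edges, and $G'$ is connected;
* the vertices of $U$ with a neighbour in $G'$ are exactly those of $U_1\cup U_2$;
* $Z_1\cap Z_2=\emptyset$.

It remains to find disjoint connected sets of $G'$ containing $Z_1$ and $Z_2$, since these extend to a partition of $V(G')$ into two connected sets.

Contract the components of each $G[Z_i]$, so that $Z_i$ is independent. If $|Z_i|=1$, test whether $Z_{3-i}$ lies in one component of $G'-Z_i$. Otherwise a solution contains disjoint connectors $J_1,J_2$ of $Z_1,Z_2$.

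The set $T=V(G')\setminus(Z_1\cup Z_2)$ is anticomplete to $U$. In cases 1 and 2, the graph $G[U_i\cup Z_i\cup T]$ is $(P_2+P_3)$-free; in case 2 this holds because it is anticomplete to $U_{3-i}$. Thus in every case $G[Z_i\cup T]$ is $(P_2+P_4)$-free. By Lemma 10 it suffices to guess disjoint sets $Y_1$ and $C\subseteq T$ such that
$$C\text{ is independent},\qquad V(J_1)\subseteq Y_1\cup C,\qquad V(J_2)\cap Y_1=\emptyset.$$
The set $Y_2$ then consists of the remaining vertices of $G'$.

*Cases 1 and 2.* If $J_1$ has at most $|U_1|$ supports, Lemma 7 lets us guess $Y_1=V(J_1)$, and we take $C=\emptyset$.

Otherwise two pendant vertices $z,z'$ of $J_1$ have a common neighbour $u\in U_1$. Guess them and their supports $r,r'$, and put
$$Y_1=Z_1\cup\{r,r'\},\qquad C=T\setminus N(\{z,z'\}).$$
The set $C$ is independent because it is anticomplete to the induced path $zuz'$.

*Case 3.* Guess a pendant vertex $z'$ of $J_2$ and its support $r'$. Let $v\in U_2$ be adjacent to $z'$. The set $M=(T\cap N(z'))\setminus\{r'\}$ is disjoint from $J_2$.

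Suppose first that a pendant vertex $z$ of $J_1$ is adjacent to $z'$. Guess $z$ and its support $r$, and put
$$Y_1=Z_1\cup M\cup\{r\},\qquad C=T\setminus N(\{z,z'\}).$$
Let $u\in U_1$ be adjacent to $z$. Then $C$ is anticomplete to the induced path $uzz'v$, so it is independent.

Suppose now that no pendant vertex of $J_1$ is adjacent to $z'$. We claim that at most $|U_1|$ supports of $J_1$ are non-adjacent to $z'$. Otherwise two of them, $r_1$ and $r_2$, have pendant neighbours $z_1,z_2$ with a common neighbour $u\in U_1$. Then $r_1z_1uz_2$ and $z'v$ induce $P_4+P_2$, a contradiction.

By Lemma 7, the set $R$ of vertices of $J_1-Z_1$ non-adjacent to $z'$ has size at most $|U_1|+4$. Guess it, and put $Y_1=Z_1\cup M\cup R$ and $C=\emptyset$. ∎

## 4. The algorithms of Theorem 1

For $H=sP_1+P_4$ and triangle-free $F$, every bag has a bounded connected dominating set by Lemma 6. So Lemma 5 applies. We now treat the other graphs $H$.

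When $F$ has a cycle, $F^\circ$ denotes its *2-core*, obtained by repeatedly deleting leaves. It is connected, contains all cycles of $F$, and has minimum degree at least two.

### 4.1. Part (a) when $F$ is a tree

Let $H=P_1+P_5$, and choose a non-leaf $\rho$ of $F$. Every edge $xy$ of $F-\rho$ is anticomplete to some vertex of $F$, so $G[W_x\cup W_y]$ is $P_5$-free. Lemma 9 with $F^\circ=\{\rho\}$ gives all bags but $W_\rho$, which consists of the remaining vertices.

Let $H$ be $P_2+P_4$ or $P_1+P_2+P_3$. Then $G$ is $(P_2+P_5)$-free. If $F$ contains a five-vertex path, let $\rho$ be its middle vertex. Every edge of $F-\rho$ is anticomplete to some edge of $F$, so Lemma 9 applies again. Otherwise $F$ is a star or a double star. Stars are handled by Lemma 4, and double stars by Lemma 4 and Proposition 11.

### 4.2. Part (a) when $F$ has a cycle

Since $F$ has girth at least five, every edge $xy$ of $F^\circ$ extends to an induced path $xyww'$ in $F^\circ$. Also, every component of $F-F^\circ$ has exactly one neighbour in $F^\circ$.

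Let $H$ be $P_2+P_4$ or $P_1+P_2+P_3$. By these two facts, every vertex of $F$ is anticomplete to an edge of $F$. Hence every bag is $(P_1+P_4)$-free, and Lemmas 5 and 6 apply.

Let $H=P_1+P_5$. By the same facts, every edge $xy$ of $F^\circ$ or of $F-F^\circ$ is anticomplete to a vertex of $F$. So $G[W_x\cup W_y]$ is $P_5$-free for these edges. Guess the bags outside $F^\circ$ by Lemma 9, and then guess a skeleton. By Lemma 5, it remains to guess a connected dominating set of $W_x$ for each $x\in F^\circ$.

Let $y,y'$ be distinct neighbours of $x$ in $F^\circ$. Since $N_F[y]\cap N_F[y']=\{x\}$, the known set $Z=N(S_y)\cap N(S_{y'})$ lies in $W_x$. By Lemma 8, $Z\cup R$ is connected for a bounded $R\subseteq W_x$.

If $W_x\setminus N(S_y)$ is nonempty, then $W_x$ contains an edge $dz$ with $d\notin N(S_y)$ and $z\in N(S_y)$. The path $d\,z\,S_yS_wS_{w'}$ is induced. Since $G$ is $(P_1+P_5)$-free, $\{d,z\}$ dominates $W_x\setminus N(S_y)$.

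The same holds for $y'$, so at most four vertices of $W_x$ dominate $W_x\setminus Z$. Join them to $Z\cup R$ by shortest paths in $W_x$. The result is a connected dominating set consisting of $Z$ and a bounded set, so it can be guessed.

### 4.3. Part (b) for $H=P_5$

Trees are covered by Section 4.1, so let $F$ have a cycle. Guess the bags outside $F^\circ$ by Lemma 9, and then guess a skeleton. Again we need a connected dominating set of $W_x$ for each $x\in F^\circ$.

We may assume that $W_x$ has no dominating set of at most three vertices. By [1] it has a dominating clique $Q$, which we choose inclusion-minimal. Each $q\in Q$ then has a neighbour $z_q\in W_x\setminus Q$ that is adjacent to no other vertex of $Q$.

**Claim.** *If $y$ is a neighbour of $x$ in $F^\circ$, then at most one vertex of $Q$ lies outside $N(S_y)$.*

*Proof.* Suppose $q,q'$ are two such vertices, and let $K$ be the component of $G[W_x\setminus N(S_y)]$ containing them. Let $w\ne x$ be a neighbour of $y$. As $F$ is triangle-free, $w$ is not adjacent to $x$.

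No $z\in W_x\setminus K$ has both a neighbour and a non-neighbour in $K$. Otherwise $z\in N(S_y)$, and $K$ has an edge $dd'$ such that $d'\,d\,z\,S_yS_w$ is an induced $P_5$.

The vertex $z_q$ is adjacent to $q$ but not to $q'$, so $z_q\in K$. Every vertex of $Q\setminus\{q\}$ is adjacent to $q$ but not to $z_q$, so $Q\subseteq K$. As $Q$ is dominating, every vertex of $W_x\setminus K$ is adjacent to all of $K$. Such a vertex exists because $S_y$ touches $W_x$. Together with $q$ it dominates $W_x$, a contradiction. ∎

Choose distinct neighbours $y,y'$ of $x$ in $F^\circ$. Guess a bounded connected $R\subseteq W_x$ that meets $Q$ and contains the at most two vertices of $Q$ outside $N(S_y)\cap N(S_{y'})$. Put
$$D_x=R\cup\bigl(N(R)\cap N(S_y)\cap N(S_{y'})\bigr).$$
This set is connected and contains $Q$. It lies in $W_x$, because $N_F[x]\cap N_F[y]\cap N_F[y']=\{x\}$. Lemma 5 finishes this case.

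### 4.4. Part (b) for $H=P_2+P_3$

Take a witness as in Lemma 4. A bag that is not a clique contains an induced $P_3$, so all bags anticomplete to it are singletons. The non-clique bags therefore touch pairwise, and there are at most two of them.

If there are none, use Lemma 5. If there are two, every other bag is anticomplete to one of them, and Proposition 11 applies.

Suppose $W_x$ is the only non-clique bag. Guess the singleton bags of the vertices outside $N_F[x]$, and let $U$ be their union. For each $y\in N_F(x)$, guess $s_y\in W_y$ with a neighbour in $W_x$. These bags $W_y$ are pairwise anticomplete cliques, and they cover $N(U)$. Hence the set
$$A_y=\{s_y\}\cup(N(U)\cap W_y)=\{s_y\}\cup(N(U)\cap N(s_y))$$
is known.

Whenever the clique $W_y\setminus A_y$ touches $W_x$, move it into $W_x$. This preserves the witness. Now $W_x$ is a component of $G-U-\bigcup_yA_y$, so it can be guessed. Every other bag is dominated by one vertex, and Lemma 5 applies.

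### 4.5. Part (c)

The existence of an $F$-witness is expressible in monadic second-order logic over vertex sets. So [4] covers $H=P_4$.

Let $H=2P_2$, and fix a witness. The set $K=\{x:|W_x|\ge2\}$ is a clique of $F$. Guess $K$ and the singleton bags. Let $U$ be their union, identified with $V(F)\setminus K$. For $z\notin U$ put
$$\tau(z)=N(z)\cap U,\qquad \Lambda(z)=\{x\in K:\tau(z)\subseteq N_F(x)\}.$$
Note that $z\in W_x$ implies $x\in\Lambda(z)$.

Take a skeleton with $|S_x|\ge2$ for all $x\in K$. Then $I_x=W_x\setminus N[S_x]$ is independent. For $x\in K$ and $\sigma\subseteq U$, let
$$A_{x,\sigma}=\{q\in W_x\cap N(S_x):\tau(q)=\sigma\}.$$
We mark vertices in each nonempty $A_{x,\sigma}$ as follows.

* If it contains an edge, mark both ends of one edge.
* Otherwise the sets $N(q)\cap I_x$ for $q\in A_{x,\sigma}$ are nested, since $G$ is $2P_2$-free. Mark one $q$ whose set is largest.

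Let $D_x$ consist of $S_x$ and the marked vertices of $W_x$. It is bounded and connected, and we guess it.

**Claim.** *Every $z\in W_x\setminus N[D_x]$ has a neighbour $q\in W_x\cap N(D_x)$ with $\Lambda(q)\subseteq\Lambda(z)$.*

*Proof.* Since $z\in I_x$ and $W_x$ is connected, $z$ has a neighbour $q$ in some $A_{x,\sigma}$. As $z\notin N[D_x]$, we have $q\in N(D_x)$, and $z$ has no marked neighbour in $W_x$. Therefore $A_{x,\sigma}$ contains a marked edge $e$. If $u\in\tau(z)\setminus\sigma$, then $uz$ and $e$ induce $2P_2$. So $\tau(z)\subseteq\sigma=\tau(q)$. ∎

Give the vertices of $D_x$ label $x$, and label the other vertices outside $U$ in two rounds.

1. If $q\in N(D_x)$ for some $x\in\Lambda(q)$, give $q$ any such label $x$.
2. Give each remaining $z$ a label in $\Lambda(z)$ that one of its neighbours received in round 1. The claim shows that this is possible.

The label classes are connected, and the skeleton supplies all required adjacencies. No forbidden adjacency arises, because $K$ is a clique and the lists $\Lambda$ are respected. So we have found a witness.

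## 5. Hardness

All the problems considered lie in NP.

### 5.1. A common construction

We adapt the hypergraph construction of Brouwer and Veldman [3]. We use two different set systems, each with a very simple incidence graph.

Let $\varphi$ be a 3-SAT formula in which at least two variables occur. Let $Q$ consist of all literals and all *occurrences* $(\ell,c)$, where $\ell$ is a literal of the clause $c$. Define two families of subsets of $Q$.

* $\mathcal S_1$ contains $\{x,\neg x\}$ for each variable $x$, the set $\{(\ell,c):\ell\in c\}$ for each clause $c$, and $Q$.
* $\mathcal S_2$ contains $\{\neg\ell,(\ell,c)\}$ for each occurrence $(\ell,c)$, and $Q$.

The formula is satisfiable if and only if $Q$ has a partition $(Q_1,Q_2)$ in which $Q_i$ meets every member of $\mathcal S_i$. Given a satisfying assignment, let $Q_1$ consist of the true literals and their occurrences. Conversely, given a partition, each clause has an occurrence $(\ell,c)\in Q_1$. This forces $\neg\ell\in Q_2$ and then $\ell\in Q_1$, so the literals chosen in this way are consistent.

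Let $\Gamma$ have vertex set $Q\cup Z_1\cup Z_2\cup\{t_1,t_2\}$, where $Z_i$ has one vertex for each member of $\mathcal S_i$. Join each such vertex to $t_i$ and to the elements of its set. Let $z_i^*\in Z_i$ represent the member $Q$.

A *variant* of $\Gamma$ is obtained by adding at least one edge between $Z_1$ and $Z_2$. We may also repeat members of the families, subdivide edges between $Q$ and $Z_1\cup Z_2$, and add edges inside $Q$. In every variant, $t_1$ and $t_2$ are at distance three.

**Lemma 12.** *Let $\Gamma'$ be a variant. If $\varphi$ is satisfiable, then $\Gamma'$ has a $P_4$-witness with $W_1=\{t_1\}$ and $W_4=\{t_2\}$. If $\Gamma'$ has a $P_4$-witness with $t_1\in W_1$ and $t_2\in W_4$, then $\varphi$ is satisfiable.*

*Proof.* For the first statement, let $W_{i+1}$ consist of $Z_i$, $Q_i$ and the vertices subdividing edges at $Z_i$, for $i=1,2$. This set is connected through $z_i^*$.

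For the second, note that $\Gamma'-t_1$ is connected, so every component of $W_1\setminus\{t_1\}$ touches $W_2$. Thus $X_1=(W_1\cup W_2)\setminus\{t_1\}$ is connected and contains $Z_1$. Likewise $X_2=(W_3\cup W_4)\setminus\{t_2\}$ is connected and contains $Z_2$. A path in $X_i$ from $z\in Z_i$ to another vertex of $Z_i$ must pass through an element of the set represented by $z$. So $Q_i=Q\cap X_i$ gives the required partition. ∎

**Lemma 13.** *Attach to a variant $\Gamma'$ pendant paths with $a\ge0$ and $b\ge0$ new vertices at $t_1$ and $t_2$. Put $k=a+b+4$. Suppose the far ends of these paths are the only pair at distance at least $k-1$. Then the graph contracts to $P_k$ if and only if $\varphi$ is satisfiable.*

*Proof.* In a $P_k$-witness, the end bags must be these two vertices. A shortest path between them has $k$ vertices, hence one in each bag. The bags of the new vertices are connected and avoid $t_1,t_2$, so they are singletons. The other four bags form a $P_4$-witness of $\Gamma'$ with $t_1,t_2$ in the end bags. Both directions now follow from Lemma 12. ∎

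### 5.2. Linear forests in parts (a) and (b)

Let $\Gamma_B$ be $\Gamma$ with all edges between $Z_1$ and $Z_2$ added. Let $\Gamma_A$ be $\Gamma_B$ with $Q$ made a clique, and let $\Gamma_C=\Gamma_A+t_1t_2$. The last two are the constructions of [3]. The hardness of $P_4$-Contractibility in this subsection is due to [10].

In $\Gamma_A$ and $\Gamma_B$, the only pair at distance more than two is $t_1,t_2$. By Lemma 13, $\Gamma_A$ contracts to $P_4$ exactly when $\varphi$ is satisfiable.

Likewise, $\Gamma_C$ contracts to $C_4$ exactly when $\varphi$ is satisfiable. One direction is Lemma 12. For the other, take a $C_4$-witness. The non-neighbours of $z_1^*$ lie in the independent set $Z_1\cup\{t_2\}$. So the bag opposite that of $z_1^*$ is a singleton $\{u\}$ from this set. Similarly, the bag opposite that of $z_2^*$ is $\{v\}$ with $v\in Z_2\cup\{t_1\}$.

Since $z_2^*$ is adjacent to $z_1^*$ and $u$, the bags in cyclic order are $\{v\},W,W',\{u\}$, with $z_1^*\in W$ and $z_2^*\in W'$. Suppose $u\ne t_2$. Then $t_2\in W$, because $t_2$ is adjacent to $v$. All neighbours of $t_2$ are adjacent to $u$ and so lie outside $W$. This contradicts the connectivity of $W$. Hence $u=t_2$, symmetrically $v=t_1$, and Lemma 12 applies.

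**Lemma 14.** *Let $H$ be a linear forest. If $H$ is induced in $\Gamma_C$, then $H\le\mathcal L_4$. If $H$ is induced in $\Gamma_A$, then $H\le\mathcal L_5$.*

*Proof.* Let $H$ be induced in $\Gamma_C$. If $H-Q$ has no edge, then every edge of $H$ meets the clique $Q$. So $H$ is $2P_2$-free, and is induced in some $sP_1+P_4$. Otherwise $H-Q$ is $P_2$ or $P_3$, since $\Gamma_C-Q$ is complete bipartite. Then $H$ has at most five vertices and at most two components, so $H\le\mathcal L_4$.

Let $H$ be induced in $\Gamma_A$. If $H$ omits $t_1$ or $t_2$, then $H\le\mathcal L_4$ by the first part. So assume it contains both. If $H$ misses some $Z_i$, then $t_i$ is isolated in $H$ and $H-t_i\le\mathcal L_4$, so $H\le\mathcal L_5$. Otherwise $H$ has exactly one vertex $z_i$ in each $Z_i$, as it contains no $C_4$. Then $t_1z_1z_2t_2$ is a component of $H$, and the rest of $H$ lies in $Q$. So $H$ is induced in $P_2+P_4$. ∎

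This proves the hardness statements of Theorem 1(a) and (b) when $H$ is a linear forest.

### 5.3. Proof of Theorem 3(ii)

**Lemma 15.** *In $\Gamma_B$, induced cycles have at most four vertices and induced paths have at most five. Induced paths starting at $t_1$ have at most four vertices.*

*Proof.* Let $P$ be an induced path or cycle with at least two vertices.

Suppose $P$ meets both $Z_1$ and $Z_2$. Then $P-Q$ is a $C_4$, a path $t_1z_1z_2t_2$, or a path on at most three vertices. In the first two cases $P=P-Q$. In the last case, since $Q$ is independent, a path $P$ has at most one further vertex at each end, and a cycle $P$ has one further vertex in total. The bounds follow.

Otherwise, for some $i$, $P$ lies in the bipartite graph with sides $Z_i$ and $Q\cup\{t_i\}$. Each of $t_i,z_i^*$ is adjacent to the whole opposite side. If $P$ contains one of them, it has at most two vertices on that opposite side, and only one if it starts at this vertex. The bounds follow again.

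If $P$ contains neither, it lies in the incidence graph of $\mathcal S_i\setminus\{Q\}$. The components of this graph are stars for $i=1$, and stars with every edge subdivided once for $i=2$. So $P$ is a path on at most five vertices. ∎

For $k\ge5$, attach to $\Gamma_B$ a pendant path with $k-4$ new vertices at $t_1$. The result is $P_{k+1}$-free by Lemma 15, and Lemma 13 applies. This proves Theorem 3(ii).

### 5.4. Proof of Theorem 3(i)

Let $k\ge6$. A graph $H$ that is not a linear forest contains an induced cycle $C_r$ or an induced claw.

**Cycles.** For $r\ge5$, the graphs of Section 5.3 are $C_r$-free by Lemma 15. For $r=3,4$ we use the following variants.

* For $r=3$, add to $\Gamma$ one edge between vertices of $Z_1$ and $Z_2$ that represent disjoint sets. Since $\Gamma$ is bipartite and these two vertices have no common neighbour, there is no triangle.
* For $r=4$, repeat members until $|Z_1|=|Z_2|$, and add a perfect matching between $Z_1$ and $Z_2$. Subdivide every edge at $Q$ once, and then make $Q$ a clique. A subdividing vertex is the only common neighbour of its two neighbours, so it lies on no 4-cycle. Deleting all subdividing vertices leaves the disjoint union of a clique and a graph of girth six. Hence there is no induced $C_4$.

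In both variants, every vertex is within distance three of each $t_i$, and the diameter is at most four. So Lemma 13 applies with $a=1$ and $b=k-5$.

**Line graphs.** Line graphs are claw-free, so it remains to treat them. We use a chain of variable gadgets, as in [8, 9]. Let $\varphi$ have variables $x_1,\dots,x_n$ and clauses numbered $1,\dots,m$. Build a graph $R$ as follows.

1. Take vertices $g_0,\dots,g_n$. Join $g_{i-1}$ to $g_i$ by two internally disjoint paths of length at least two, one for each literal $\ell\in\{x_i,\neg x_i\}$. On the path of $\ell$, designate an internal vertex $o_{\ell,j}$ for each clause $j$ containing $\ell$. Choose these vertices distinct and pairwise non-adjacent. Call all other vertices of these paths, including the $g_i$, *plain*.
2. Add a vertex $c_0$ adjacent to all plain vertices. For $1\le j\le m$, add a vertex $c_j$ adjacent to all $o_{\ell,j}$.
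3. Add vertices $u,v$ and edges $uv,ug_0,vg_n$. For $1\le j\le m$, add a vertex $a_j$ adjacent to $u$ and $c_j$.
4. Add a path $w_0\cdots w_{k-4}$, called the *tail*, and join $w_0$ to $c_0,\dots,c_m$. Let $e$ be the last edge of the tail.

We show that the line graph $L(R)$ contracts to $P_k$ if and only if $\varphi$ is satisfiable. Bags are now sets of edges of $R$.

Given a satisfying assignment, define bags as follows.

* $W_1=\{uv\}$.
* $W_2$ consists of $ug_0$, $vg_n$, all edges $ua_j$, and the paths of the false literals.
* $W_4$ consists of all edges $w_0c_j$.
* $W_5,\dots,W_k$ are the single edges of the tail.
* $W_3$ consists of the remaining edges.

The set $W_3$ is connected, because the paths of the true literals attach to $c_0$, and every $c_j$ with $j\ge1$ attaches to one of them. The other bags are clearly connected, and exactly the consecutive bags share a vertex of $R$.

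For the converse, recall that the distance in $L(R)$ between distinct edges is one more than the least distance in $R$ between their ends. Every non-tail edge has an end that is plain, is $u$, or is some $c_j$. These vertices are pairwise within distance three. So any two non-tail edges are at distance at most $4\le k-2$.

The vertices $u,v$ are at distance three from $w_0$, and every other vertex outside the tail is within distance two of $w_0$. Hence $uv,e$ is the only pair of $L(R)$ at distance at least $k-1$.

A $P_k$-witness therefore has, up to reversal, $W_1=\{uv\}$ and $W_k=\{e\}$. The distances from these two edges give the following.

* All edges at $u$ or $v$, other than $uv$, lie in $W_2$.
* Edges at any $c_j$ lie in bags of index at least three.
* Edges at $w_0$ lie in bags of index at least four.
* The edge $g_0c_0$ and all edges $a_jc_j$ lie in $W_3$.

So $W_2$ contains a $u$–$v$ path that avoids $uv$ and all $c_j$. It follows exactly one literal path for each variable. Declare these literals false.

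Suppose all literals of clause $j$ are false. Consider the set consisting of $a_jc_j$ and the edges $c_jo_{\ell,j}$. Its neighbours in $L(R)$ are $c_jw_0$ and edges of $W_2$. So $a_jc_j$ is not connected to $g_0c_0$ within $W_3$, a contradiction. Thus $\varphi$ is satisfied.

This proves Theorem 3(i) and completes Theorem 1(a).

### 5.5. The remaining cases of Theorem 1(b)

If $H$ contains an induced claw, use the NP-completeness of $C_6$-Contractibility on claw-free graphs [6].

Suppose $H$ contains a cycle, and put $h=|V(H)|$. Form a variant $\Gamma'$ by subdividing every edge at $Q$ exactly $h$ times and adding the edge $z_1^*z_2^*$. Every vertex is within distance $h+2$ of $t_1$ or $t_2$, so the diameter is at most $d=2h+7$.

Put $k=2d+2$, and join $t_1$ to $t_2$ by a path with $k-4$ new internal vertices. The resulting graph has girth greater than $h$, so it is $H$-free. If $\varphi$ is satisfiable, it contracts to $C_k$ by Lemma 12.

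Conversely, take a $C_k$-witness. Since $d<k/2$, the bag opposite that of $t_1$ misses $\Gamma'$. So the bags meeting $\Gamma'$ form a proper arc $A_1,\dots,A_m$ of the cycle. The other $k-m$ bags partition a path $M$ of new vertices, which gives $m\ge4$.

Every new vertex outside $M$ lies in the bag of the $t_i$ on its side of $M$, since its bag is connected and meets $\Gamma'$. As $M$ touches both $A_1$ and $A_m$, we may assume $t_1\in A_1$ and $t_2\in A_m$. Deleting the new vertices now leaves a $P_m$-witness of $\Gamma'$. Since $t_1,t_2$ are at distance three, $m=4$. By Lemma 12, $\varphi$ is satisfiable. This completes Theorem 1(b).

### 5.6. Hardness in Theorem 1(c)

By part (a) we may assume that $H$ is a linear forest. If $H\not\le\mathcal L_3$, then $H$ has three pairwise non-adjacent vertices. So the following proposition completes the proof of Theorem 1.

**Proposition 16.** *There is an 18-vertex graph $F$ such that $F$-Contractibility is NP-complete on graphs whose vertex set is the union of two cliques.*

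*Proof.* For a connected bipartite graph $B$, let $B^+$ be obtained by making both sides cliques. Take the 6-cycle with edges $a_ib_j$ for distinct $i,j\in\{1,2,3\}$. Attach a *tail* of four new vertices at each $a_i$, and call its far end a *tip*. Call this graph $B_0$, and put $F=B_0^+$.

We reduce from extending a partial 3-colouring of a bipartite graph with sides $X,Y$ [11]. Add a disjoint copy of $B_0$, together with the following edges and paths.

* Join each vertex of $X$ precoloured $i$ to the $b_j$ with $j\ne i$.
* Join each vertex of $Y$ precoloured $i$ to the $a_j$ with $j\ne i$.
* Join every vertex of $X$ to $a_1$ by a new path of length two, and every vertex of $Y$ to $a_1$ by a new path of length three.

The resulting graph $B$ is connected and bipartite. We show that $B^+$ contracts to $F$ exactly when the colouring extends.

Suppose it extends. Colour $a_i,b_i$ with $i$, and colour the interior vertices of the new paths greedily. Map each non-tail vertex of colour $i$ to $a_i$ or $b_i$, according to its side, and fix the tails. This is a homomorphism $B\to B_0$ fixing $B_0$. Its fibres form an $F$-witness of $B^+$.

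Conversely, take an $F$-witness of $B^+$. Any two anticomplete bags are contained in different sides of $B$. The complement of $F$ is bipartite and connected, since $B_0$ has sides of size nine and maximum degree three. So the bags of one side of $B_0$ lie in one side of $B$, and the other bags lie in the other side. The witness therefore defines a surjective homomorphism $f:B\to B_0$.

The tips are pairwise at distance ten in $B_0$. In $B$, every non-tail vertex is within distance three of $a_1$, and every tail vertex is within distance six. It follows that only pairs of tips have distance at least ten in $B$. Homomorphisms do not increase distances, so $f$ permutes the tips. After composing with an automorphism of $B_0$, we may assume that it fixes them.

The shortest paths between tips in $B_0$ are unique and cover $B_0$. Hence $f$ fixes $B_0$. Compose $f$ with a proper 3-colouring of $B_0$ that gives $a_i,b_i$ colour $i$. This extends the partial colouring. ∎
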